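\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Boundary gradient estimates for degenerate equations]{Boundary H\"older gradient estimates for arbitrary degenerate elliptic equations $F(D^2u)=f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}.\quad
We prove a boundary H\"older gradient estimate for viscosity solutions of $F(D^2u)=f$ which requires no uniform ellipticity, concavity or symmetry of $F$. In a uniformly convex domain, if the boundary and the boundary data are $C^{2,\alpha}$, $0<\alpha<1$, and $f\in C^\alpha$, then $u$ is $C^{1,\alpha/2}$ at every boundary point and $\nabla u\in C^\alpha(\partial\Omega)$. Both exponents are sharp, and the constants do not depend on $F$. We also treat bounded right-hand sides and nonconvex domains. The results apply to the real and complex Monge-Amp\`ere equations, the Hessian equations, and the special Lagrangian equation of any phase.

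\bigskip

\section{Introduction}\label{s1}

This paper concerns the regularity at the boundary of viscosity solutions to
\begin{equation}\label{eq}
\left\{\begin{array}{rclcl}
F(D^2u)&=&f&&\mathrm{in}\;\Omega,\\
u&=&\varphi&&\mathrm{on}\;\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. The operator $F$ takes values in $[-\infty,\infty)$ and is only assumed to be degenerate elliptic, with the normalization
\begin{equation}\label{E1}
F(M+N)\ge F(M)+\lambda_1(N)\qquad\forall\,N\ge0.
\end{equation}
Here $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues. When $f=0$ this normalization is no restriction, since a degenerate elliptic equation $H(D^2u)=0$ can be rewritten with $F(M)=\sup\{t:H(M-tI)\ge0\}$. Harvey and Lawson \cite{HL} showed that each such equation has a unique continuous solution in a smooth uniformly convex domain; see \cite{CP} for equations which depend on $x$.

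The known boundary estimates for the gradient use more structure. For uniformly elliptic equations, the H\"older continuity of $\nabla u$ on $\partial\Omega$ is a theorem of Krylov \cite{K1}, see also \cite{SS}. For concave equations with a large symmetry group there are second derivative estimates when the data are $C^{3,1}$ or smoother \cite{CNS,K2,ITW}. Recent work on second derivative estimates includes \cite{HZ,Ly,PR}.

For the Monge-Amp\`ere equation with density bounded between positive constants, Savin and Zhang \cite{SZ} found that $C^{2,\alpha}$ data on a uniformly convex domain give a $C^{1,\delta}$ estimate for some small $\delta$, and that $C^2$ data do not. Caffarelli, Tang and Wang \cite{CTW} extended this to doubling densities and to the convex envelope, and Han, Liu and Zhou \cite{HLZ} to planar domains of finite type. These proofs rest on the convexity of the solution.

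We show that the boundary estimate of \cite{SZ} holds for every degenerate elliptic operator, and we find its exact exponent.

\begin{thm}\label{t1}
Let $u\in C(\overline\Omega)$ solve \eqref{eq}, where $F$ satisfies \eqref{E1} and $\Omega$ is uniformly convex. Assume $\partial\Omega,\varphi\in C^{2,\alpha}$ and $f\in C^\alpha(\overline\Omega)$ for some $\alpha\in(0,1)$. Then
$$u\in C^{1,\alpha/2}(x_0)\quad\forall\,x_0\in\partial\Omega,\qquad\text{and}\qquad\nabla u\in C^{\alpha}(\partial\Omega),$$
with bounds which depend on $\Omega$, $\alpha$, $\|u\|_{L^\infty}$ and the norms of the data, but not on $F$.

If only $\partial\Omega,\varphi\in C^2$ and $f\in C(\overline\Omega)$, then $u$ is differentiable at every boundary point and $\nabla u\in C(\partial\Omega)$.
\end{thm}

The pointwise spaces $C^{1,\beta}(x_0)$ are defined in Section \ref{s2}. The theorem applies for instance to $\lambda_k(D^2u)=f$, to the truncated Laplacians, to degenerate Isaacs equations with constant coefficients, and to the special Lagrangian equation of any phase. It has no interior counterpart: solutions of the last equation need not be $C^1$, by Mooney and Savin \cite{MS}.

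The continuity of $f$ can be dropped if $F$ satisfies the stronger inequality
\begin{equation}\label{E2}
F(M+N)\ge F(M)+(\det N)^{1/n}\qquad\forall\,N\ge0.
\end{equation}
Up to a constant factor, \eqref{E2} holds for all uniformly elliptic operators. It also holds for the real and complex Monge-Amp\`ere operators and the $k$-Hessian operators, written in $1$-homogeneous form and set equal to $-\infty$ outside their closed cones of ellipticity.

\begin{thm}\label{t2}
If $F$ satisfies \eqref{E2} and $\alpha<\frac2n$, then both statements of Theorem \ref{t1} hold for every bounded $f$.
\end{thm}

In particular $0\le\det D^2u\le\Lambda$ suffices, with no lower bound or doubling condition. For this equation the number $\frac2n$ cannot be increased.

Next we allow nonconvex domains. Let $\cM$ be a convex cone of symmetric matrices which contains the cone $\cP$ of nonnegative matrices, and suppose that
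\begin{equation}\label{mon}
F(M+N)\ge F(M)\qquad\forall\,N\in\cM.
\end{equation}
Following \cite{HL}, a $C^2$ domain is called \emph{strictly $\cM$-convex} if at each boundary point $\mathrm{II}+K\nu\otimes\nu$ lies in the interior of $\cM$ for large $K$. Here $\nu$ is the unit normal and $\mathrm{II}$ is the second fundamental form, positive for a ball. For the natural choices of $\cM$ this means uniformly convex, strongly pseudoconvex, or strictly $(k-1)$-convex. For uniformly elliptic operators every $C^2$ domain qualifies.

\begin{thm}\label{t3}
Assume \eqref{mon}. Then Theorems \ref{t1} and \ref{t2} hold in every strictly $\cM$-convex domain, provided that $\alpha<\alpha_0$, where $\alpha_0>0$ depends only on $\Omega$ and $\cM$. For the complex Monge-Amp\`ere equation in a strongly pseudoconvex domain one can take $\alpha_0=1$.
\end{thm}

For concave equations the boundary estimate propagates to the interior.

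\begin{thm}\label{t4}
In the $C^{2,\alpha}$ setting of Theorem \ref{t1} or \ref{t3}, assume also that $f\in C^{1,\alpha/2}(\overline\Omega)$ and
\begin{equation}\label{conc}
F\text{ is concave},\qquad F(M)\le\tr(A_0M)+C_0\quad\text{for some }A_0>0,\ C_0\in\R.
\end{equation}
Then $u\in C^{1,\alpha/2}(\overline\Omega)$.
\end{thm}

For example, let $\det(u_{j\bar k})=g\ge0$ in a strongly pseudoconvex domain of $\mathbb C^m$, with $\partial\Omega,\varphi\in C^{2,\alpha}$. If $g$ is bounded and $\alpha<\frac1m$, then $\nabla u\in C^\alpha(\partial\Omega)$. If $g^{1/m}\in C^{1,\alpha/2}$ and $\alpha<1$, then $u\in C^{1,\alpha/2}(\overline\Omega)$. This lies between the Lipschitz estimate of Bedford and Taylor \cite{BT} and the $C^{1,1}$ estimate of \cite{K2}. For the homogeneous real equation see \cite{CTW}.

Examples in Section \ref{s5} show that the exponents in Theorem \ref{t1} are optimal, that differentiability fails for $C^{1,1}$ data, and that polynomial data give no more than $C^{1,1/2}$. They also show that the theorem fails for linear degenerate equations with measurable coefficients. We do not treat the endpoints $\alpha=1$ and $\alpha=\frac2n$, and $\alpha_0$ is not explicit in general.

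The proof uses the equation only through one consequence: the Hessian of $u$ at one point cannot be much larger than the Hessian at another point. This property survives the parabolic rescaling $(x',x_n)\mapsto(rx',r^2x_n)$ at a boundary point. A blow-up then reduces the estimate to a Liouville theorem in a domain bounded by a quadric. No Harnack inequality is available there, and we replace it by comparing the solution with its translates.

In Section \ref{s2} we fix notation and state the Liouville theorem and the quantitative estimates, as Theorems \ref{liou}--\ref{glob}. Sections \ref{s3}--\ref{s6} contain their proofs, in that order.

\section{Statement of main results}\label{s2}

We write $x=(x',x_n)$ with $x'\in\R^{n-1}$. We say that $u\in C^{1,\beta}(x_0)$ if $u=L_{x_0}+O(|x-x_0|^{1+\beta})$ in $\overline\Omega$ for an affine function $L_{x_0}$, whose gradient is denoted by $\nabla u(x_0)$. The cone $\cM\supset\cP$ is fixed, and
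$$A\succeq B\quad\text{means}\quad A-B\in\cM.$$
For Theorems \ref{t1} and \ref{t2} one takes $\cM=\cP$.

A matrix is an \emph{upper} (resp.\ \emph{lower}) \emph{Hessian} of $u$ at an interior point $x$ if it equals $D^2\phi(x)$ for some $\phi\in C^2$ such that $u-\phi$ has a local maximum (resp.\ minimum) at $x$. The equation in \eqref{eq} means that $F(X)\ge f(x)$ and $F(Y)\le f(x)$ for all upper Hessians $X$ and lower Hessians $Y$ at $x$. When $f$ is merely bounded we only ask that $F(X)\ge\inf f$ and $F(Y)\le\sup f$. Alexandrov solutions and continuous pluripotential solutions of the Monge-Amp\`ere equations have these properties, see \cite{G,EGZ}.

We call $(\alpha,\gamma,\omega)$ \emph{admissible} if
$$0<\alpha<1,\qquad 0\le\gamma\le\alpha<\gamma+\tfrac2n,$$
and $\omega\in C[0,\infty)\cap C^2(0,\infty)$ is concave and nondecreasing, $\omega(0)=0$, $\omega(1)=1$, and $r^{-\alpha}\omega(r)$ is nonincreasing. Thus
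$$\omega(r)\ge r^\alpha\quad(r\le1),\qquad\omega(Rr)\le R^\alpha\omega(r)\quad(R\ge1).$$
The main case is $\omega(r)=r^\alpha$. The spaces $C^\omega$ and $C^{2,\omega}$ have the usual meaning. For any $\alpha$, a continuous function on a compact set belongs to some $C^\omega$: take $\omega=\vartheta^\alpha$ with a suitable smooth concave modulus $\vartheta$.

\begin{defn}\label{class}
A continuous function $u$ belongs to $\cS(\Lambda)$ if there are no points $x,y$, upper Hessian $X$ at $x$, lower Hessian $Y$ at $y$, and symmetric matrix $N$ such that
$$Y-X\succeq N,\qquad\lambda_1(N)>\Lambda\,\omega(|x-y|),\qquad(\det N)^{1/n}>\Lambda|x-y|^\gamma .$$
Here $|x-y|^0=1$.
\end{defn}

If $u$ solves \eqref{eq}, $F$ satisfies \eqref{mon}, and $Y-X\succeq N>0$, then $F(Y)\ge F(X+N)$. Hence
\begin{equation}\label{member}
\begin{array}{lll}
u\in\cS([f]_{C^\omega})&\text{with }\gamma=\alpha,&\text{if \eqref{E1} holds},\\[2pt]
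u\in\cS(\osc f)&\text{with }\gamma=0,&\text{if \eqref{E2} holds}.
\end{array}
\end{equation}
Intermediate values of $\gamma$ cover \eqref{E2} with $f\in C^\gamma$.

If $u\in\cS(\Lambda)$, then $cu\in\cS(|c|\Lambda)$ for $c\ne0$, and $u(\delta\,\cdot)\in\cS(\Lambda)$ for $0<\delta\le1$. Replacing $N$ by $N/2$ in the definition gives
\begin{equation}\label{add}
u+\phi\in\cS\big(2\Lambda+2[D^2\phi]_{C^\omega}\big).
\end{equation}
Let $E_r:=\diag(1,\dots,1,r^{-2})$ and $r\le1\le R$. For $x,y,X,Y$ as in the definition,
\begin{equation}\label{gap}
|x-y|\le Rr,\quad Y-X\succeq mE_r\qquad\Longrightarrow\qquad m\le R\Lambda\,\omega(r).
\end{equation}
Otherwise $N=mE_r$ has $\lambda_1(N)>\Lambda\omega(Rr)$ and $(\det N)^{1/n}>R\Lambda r^{\alpha-2/n}\ge\Lambda(Rr)^\gamma$.

We use the theorem on sums in the following form.

\begin{lem}\label{sums}
Let $u$ be continuous, $e\in\R^n\setminus\{0\}$ and $\Psi\in C^2$. Suppose that
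$$u(z+se)-u(z-se)-\Psi(z,s)$$
has an interior local maximum at $(z_0,s_0)$. For every $\eps>0$ there are an upper Hessian $X$ and a lower Hessian $Y$ of $u$, at points within distance $\eps$ of $z_0+s_0e$ and $z_0-s_0e$ respectively, such that
$$Y-X\ge-D^2_z\Psi(z_0,s_0)-\eps I,\qquad(Y-X)e\cdot e\ge-\Psi_{ss}(z_0,s_0)-\eps.$$
If the maximum is only with respect to $z$, the first inequality still holds.
\end{lem}

\begin{proof}
Write $x=z+se+\zeta$, $y=z-se-\zeta$ with $\zeta\perp e$, and put
$$\Psi_j=\Psi+|z-z_0|^4+|s-s_0|^4+j|\zeta|^2.$$
For the last statement add $j|s-s_0|^2$. Then $u(x)-u(y)-\Psi_j$ has local maxima which converge to $(z_0,s_0,0)$ as $j\to\infty$. At such a maximum, \cite[Theorem 3.2]{CIL} gives an upper Hessian $X$ and a lower Hessian $Y$, at points arbitrarily close to $x$ and $y$, with $\diag(X,-Y)\le D^2_{(x,y)}\Psi_j+j^{-1}I$. Evaluate this inequality on the vectors $(\xi,\xi)$ and $(e,-e)$.
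\end{proof}

The first result is the Liouville theorem.

\begin{thm}\label{liou}
Let $q$ be a quadratic form on $\R^{n-1}$ and set
$$\rho=x_n-q(x'),\qquad\ell=\rho+|x'|^2,\qquad P=\{\rho>0\}.$$
Assume either that $\alpha=0$, or that $0<\alpha<1$ and $q$ is positive definite. Let $v\in C(\overline P)$ satisfy:
\begin{enumerate}
\item[(i)] if $X$ is an upper Hessian and $Y$ is a lower Hessian of $v$, at any two points of $P$, and $\theta\ge0$, then $Y-X+\theta D^2\ell$ is not positive definite;
\item[(ii)] $|v|\le C\rho\,(1+\ell)^{\alpha/2}$;
\item[(iii)] for each $h\in\R^n$, $v(x+h)-v(x)=o(\ell(x))$ as $|x|\to\infty$ with $x,x+h\in\overline P$.
\end{enumerate}
Then $v$ is a constant multiple of $\rho$.
\end{thm}

For the local estimate we fix a function $\rho$ with
\begin{equation}\label{rho}
\rho\in C^2(\overline{B_2}),\qquad\nabla\rho\ne0,\qquad-D^2\rho\succeq4I\quad\text{in }\overline{B_2}.
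\end{equation}
Let $\Omega=B_2\cap\{\rho>0\}$ and $\Gamma=B_2\cap\{\rho=0\}$. For $z\in\Gamma$ define
$$\ell_z(x)=\rho(x)+|x-z|^2,\qquad\Omega_r(z)=\{x\in\Omega:\ell_z(x)<r^2\}.$$
The sets $\Omega_r(z)$ play the role of boundary sections.

\begin{thm}\label{loc}
There is $\alpha_0\in(0,1]$, depending only on $\rho$ and $\cM$ and equal to $1$ if $\cM=\cP$, with the following property. Let $(\alpha,\gamma,\omega)$ be admissible, $\alpha<\alpha_0$ and $\rho\in C^{2,\omega}$. If $v\in\cS(1)$ in $\Omega$, $v=0$ on $\Gamma$ and $\|v\|_{C^\omega(\overline\Omega)}\le1$, then
$$\osc_{\Omega_r(x_0)}\frac v\rho\le C\omega(r)\qquad\forall\,x_0\in\Gamma\cap\overline{B_1},\quad0<r\le c_0.$$
Here $c_0>0$ depends only on $\rho$, and $C$ only on $\rho,\cM,\alpha,\gamma,\omega$.
\end{thm}

For the Dirichlet problem no modulus of continuity has to be assumed.

\begin{thm}\label{main}
Let $\Omega$ be bounded and strictly $\cM$-convex. There is $\alpha_0\in(0,1]$, depending only on $\Omega$ and $\cM$ and equal to $1$ if $\cM=\cP$, with the following property. Let $(\alpha,\gamma,\omega)$ be admissible, $\alpha<\alpha_0$, and $\partial\Omega,\varphi\in C^{2,\omega}$. Let $u\in C(\overline\Omega)\cap\cS(\Lambda)$ and $u=\varphi$ on $\partial\Omega$. Then $u$ is differentiable at each boundary point, and for $x_0,x_1\in\partial\Omega$, $x\in\overline\Omega$,
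\begin{gather*}
|u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)|\le CK_0\,|x-x_0|\,\omega(|x-x_0|^{1/2}),\\
|\nabla u(x_0)-\nabla u(x_1)|\le CK_0\,\omega(|x_0-x_1|).
\end{gather*}
Here $K_0=\|u\|_{L^\infty}+\|\varphi\|_{C^{2,\omega}}+\Lambda$, and $C$ depends only on $\Omega,\cM,\alpha,\gamma,\omega$.
\end{thm}

By \eqref{member}, this contains Theorems \ref{t1}, \ref{t2} and the first part of Theorem \ref{t3}. For the statements about $C^2$ data, fix a small $\alpha$ and choose $\omega$ according to the data. The second part of Theorem \ref{t3} is proved in Section \ref{s5}. Theorem \ref{t4} then follows from the next result with $\beta=\alpha/2$.

\begin{thm}\label{glob}
Let $\partial\Omega\in C^2$, $\beta\in(0,1)$, and let $u\in C(\overline\Omega)$ solve \eqref{eq}, where $F$ satisfies \eqref{E1} and \eqref{conc}. Assume that $\|f\|_{C^{1,\beta}}\le K_0$, that $|u-L_{x_0}|\le K_0|x-x_0|^{1+\beta}$ in $\overline\Omega$ for each $x_0\in\partial\Omega$, and that $[\nabla u]_{C^\beta(\partial\Omega)}\le K_0$. Then
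$$[\nabla u]_{C^\beta(\overline\Omega)}\le C,$$
where $C$ depends only on $\Omega,\beta,K_0,A_0$ and $C_0$.
\end{thm}

\section{Proof of Theorem \ref{liou}}\label{s3}

If $\alpha>0$, we make a linear change of $x'$ so that $q=|x'|^2$, and we replace $\ell$ by the comparable function $x_n$. The hypotheses are preserved, and again $\ell=\rho+|x'|^2$. They are also preserved if we multiply $v$ by a nonzero constant or add a multiple of $\rho$.

We regard $G=v/\rho$ as a function $G(x',t)$ of $x'$ and $t=\rho>0$, and set
$$a=\inf G\ge-\infty,\qquad b=\sup G\le\infty.$$
Assume by contradiction that $a<b$. For $\zeta\in\R^{n-1}$ let $\ell_\zeta=\rho+|x'-\zeta|^2$, so that $D^2\ell_\zeta=D^2\ell$.

We first record a comparison with translates. Let $P_h=P\cap(P-h)$, let $W$ be either of the functions $\pm(v(x+h)-v(x))$, and let $\theta\ge0$, $c\in\R$. Then
\begin{equation}\label{T}
W\le\theta\ell+c\ \text{ on }\partial P_h\qquad\Longrightarrow\qquad W\le\theta\ell+c\ \text{ in }P_h.
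\end{equation}
If not, (iii) shows that $W-\theta'\ell+\eps|x|^2$ has a local maximum in $P_h$ for some $\theta'>\theta$ and $\eps>0$. Lemma \ref{sums} gives $Y-X\ge-\theta'D^2\ell+\eps I$, contrary to (i).

We call $\Phi$ a \emph{lower barrier} if, for every bounded open set $U\subset P$, the inequality $\Phi\le v$ on $\partial U$ implies $\Phi\le v$ in $U$. Upper barriers are defined in the same way.

\step{1} We prove that for all $\theta\ge0$ and all $\zeta$,
\begin{equation}\label{bar}
\begin{array}{l}
m\rho-\theta\ell_\zeta\ \text{ is a lower barrier if }m<b,\\[2pt]
m\rho+\theta\ell_\zeta\ \text{ is an upper barrier if }m>a.
\end{array}
\end{equation}
By symmetry it is enough to prove the first statement. If it fails, then $v-m\rho+\theta\ell_\zeta-\eps|x|^2$ has a local minimum in $P$ for some $\eps>0$. So
$$Y=mD^2\rho-\theta D^2\ell+2\eps I$$
is a lower Hessian of $v$. It follows that for all $\theta'\ge0$ and $\xi\in\R^{n-1}$ the function
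$$\Phi=m\rho+\theta'\ell_\xi+\eps x_n^2$$
is an upper barrier. Indeed, otherwise $X=D^2\Phi-\eps'I$ is an upper Hessian for some $\eps'>0$, and $Y-X+(\theta+\theta')D^2\ell\ge\eps'I$ contradicts (i). Note that $\Phi\ge0=v$ on $\partial P$.

If $\alpha>0$, take $\theta'=0$. By (ii), $v\le\Phi$ for large $x_n$, hence in $P$. We may decrease $\eps$ in $\Phi$, and letting it tend to $0$ we get $G\le m<b$, a contradiction.

If $\alpha=0$, then $b<\infty$. Take $\theta'=(1-\delta)(b-m)$, where $\delta\in(0,1)$ is so small that $(1-\delta)|x'|^2+\delta q(x')$ is positive definite. Then
$$\Phi-b\rho=(b-m)\big[(1-\delta)|x'-\xi|^2+\delta q(x')-\delta x_n\big]+\eps x_n^2\to\infty\quad\text{as }|x|\to\infty.$$
Hence $v\le\Phi$ in $P$. On the line $x'=\xi$ this reads $G\le b-\delta(b-m)$. Since $\xi$ is arbitrary, we again have a contradiction, and \eqref{bar} is proved.

In particular,
\begin{equation}\label{bar2}
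m\rho-\theta|x'-\zeta|^2\ \text{ is a lower barrier if }\theta\ge0\text{ and }m+\theta<b.
\end{equation}

\step{2} We show that if $b=\infty$, then $G$ is nonincreasing in $t$.

Fix $\zeta$, $T>0$ and $m<G(\zeta,T)$. For small $\delta$ we have $v\ge m\rho$ on the top of the cylinder $\{|x'-\zeta|<\delta,\ 0<\rho<T\}$. For large $\theta$ we then have $v\ge m\rho-\theta|x'-\zeta|^2$ on its whole boundary. By \eqref{bar2}, $G(\zeta,t)\ge m$ for $t<T$, as claimed.

In the same way, $G$ is nondecreasing in $t$ if $a=-\infty$. If both $a$ and $b$ are infinite, then $G$ depends only on $x'$. But (iii), with $x=te_n$ and $h=(\zeta,q(\zeta))$, gives $G(\zeta,t)-G(0,t)\to0$ as $t\to\infty$. So $G$ is constant, which is absurd.

\step{3} We exclude the case in which exactly one of $a,b$ is infinite.

In this case $\alpha>0$, so $\rho=x_n-|x'|^2$ and $\ell=x_n$. We may assume $a=0$ and $b=\infty$. Thus $v\ge0$, and by Step 2,
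\begin{equation}\label{axis}
v(te_n)\le g_0t\quad\text{for }t\ge1,\qquad g_0:=G(0,1).
\end{equation}
Define
$$A(R)=\sup_{P\cap\{x_n\le R^2\}}G,\qquad A^*(R)=\sup_{S\ge R}\Big(\frac RS\Big)^\alpha A(S).$$
Both are finite by (ii).

Let $R\ge1$, $K\ge4$, and $y\in P$ with $y_n\le R^2$. We compare $v$ with its translate by the steep vector $h=(-y',KR^2)$, which moves $y$ to the $x_n$-axis. Let $W(x)=v(x)-v(x+h)$ and $x\in\partial P_h$. If $\rho(x)=0$, then $W(x)\le0$. If $\rho(x+h)=0$, then
$$0\le\rho(x)=|y'|^2-2x'\cdot y'-KR^2\le2R|x'|-(K-1)R^2.$$
So $S:=x_n^{1/2}\ge|x'|\ge KR/4$, and
$$W(x)=v(x)\le2RS\,A(S)\le2\Big(\frac RS\Big)^{1-\alpha}A^*(R)\,x_n\le8K^{\alpha-1}A^*(R)\,x_n.$$
By \eqref{T}, $W\le8K^{\alpha-1}A^*(R)\,x_n$ in $P_h$. We evaluate this at $y$ and use \eqref{axis}. Since $y$ is arbitrary, we obtain
$$v\le BR^2\quad\text{in }P\cap\{x_n\le R^2\},\qquad B:=(K+1)g_0+8K^{\alpha-1}A^*(R).$$

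If $|\zeta|\le R/2$, the set $P\cap\{\ell_\zeta<R^2/4\}$ is contained in $\{x_n\le R^2\}$, because $\ell^{1/2}\le\ell_\zeta^{1/2}+|\zeta|$. By \eqref{bar}, with $m\downarrow0$, we get $v\le4B\ell_\zeta$ in this set. Taking $\zeta=x'$ gives
$$A(R/2)\le4(K+1)g_0+32K^{\alpha-1}A^*(R)\qquad\forall\,R\ge1.$$
Let $S\ge R_0\ge1$. We use this with $R=2S$, together with $A^*(2S)\le(2S/R_0)^\alpha A^*(R_0)$. Multiplying by $(R_0/S)^\alpha$ and taking the supremum in $S$, we find
$$A^*(R_0)\le4(K+1)g_0+64K^{\alpha-1}A^*(R_0).$$
Since $\alpha<1$, we can fix $K$ with $64K^{\alpha-1}\le\frac12$. Then $A(R_0)\le8(K+1)g_0$ for all $R_0\ge1$, which contradicts $b=\infty$.

\step{4} It remains to consider finite $a$ and $b$. We may assume $a=-1$ and $b=1$.

Let $h=(\xi,q(\xi))$ and $R>0$. On $\partial P_h$ one of $\rho(x)$, $\rho(x+h)$ vanishes, so
$$|v(x+h)-v(x)|\le|\rho(x+h)-\rho(x)|\le C|\xi||x'|\le C|\xi|\,(\ell/R+R).$$
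Applying \eqref{T} at the point $R^2e_n$, we obtain
\begin{equation}\label{hor}
|G(\xi,R^2)-G(0,R^2)|\le C|\xi|/R.
\end{equation}
After changing the sign of $v$ if necessary, there are $R_j\to\infty$ with $G(0,R_j^2)\ge0$. By \eqref{hor} there is $\eps\in(0,\frac12)$, depending only on $q$, such that $G(\xi,R_j^2)\ge-\frac12$ for $|\xi|\le2\eps R_j$.

Fix $\zeta$ and take $j$ so large that $|\zeta|\le\eps R_j$. By \eqref{bar2},
$$\Phi=(-1+\eps^2)\rho-|x'-\zeta|^2$$
is a lower barrier. Consider the cylinder $\{|x'-\zeta|<\eps R_j,\ 0<\rho<R_j^2\}$. On its top $\Phi\le-\rho/2\le v$, and on its side and bottom $\Phi\le-\rho\le v$. Hence $G(\zeta,t)\ge-1+\eps^2$ for $t<R_j^2$. Letting $j\to\infty$, we conclude that $a\ge-1+\eps^2$. This contradiction proves the theorem.\qed

\section{Proof of Theorem \ref{loc}}\label{s4}

In this section $c,C,c_0,C_1,\delta$ depend only on $\rho$, while $c_*,C_*$ may also depend on $(\alpha,\gamma,\omega)$. When we work at a point of $\Gamma$, we choose coordinates in which this point is $0$ and $\nabla\rho(0)=\kappa e_n$, $c\le\kappa\le C$. We then write $\ell=\rho+|x|^2$ and $\Omega_r=\Omega_r(0)$. By \eqref{rho},
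\begin{equation}\label{ell}
-D^2\ell\succeq2I,\qquad|\nabla\rho-\kappa e_n|+|\nabla\ell-\kappa e_n|\le C|x|.
\end{equation}

\step{1} Let $w\in C(\overline\Omega)\cap\cS(\Lambda)$ vanish on $\Gamma$. We prove that for $x_0\in\Gamma\cap\overline{B_1}$ and $r\le1$,
\begin{equation}\label{lip}
\sup_{\Omega_{c_0r}(x_0)}\frac{|w|}\rho\le C\Big(r^{-2}\sup_{\Omega_r(x_0)}|w|+\Lambda\omega(r)\Big).
\end{equation}

First let $z\in\Gamma$ with $B_r(z)\subset B_2$, and put $m=r^{-2}\sup_{\Omega_r(z)}|w|$. We claim that
\begin{equation}\label{lip0}
|w|\le C(m+\Lambda\omega(r))\,\ell_z\qquad\text{in }\Omega_r(z).
\end{equation}
Take $z$ as the origin, and assume $m>0$. Since $\rho=\kappa x_n+O(|x|^2)$, for small $c$ the set $\Omega_r$ contains the ellipsoid $\{Q\le c^2r^2\}$, where
$$Q(x)=E_r(x-p)\cdot(x-p),\qquad p=2cr^2e_n.$$
The function $w+3mc^{-2}Q$ has an interior minimum in this ellipsoid. So $Y=-6mc^{-2}E_r$ is a lower Hessian of $w$ at a point of $\Omega_r$.

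For $K\ge2m$, the function $\Phi=K(\ell-\frac{\ell^2}{4r^2})$ satisfies $\Phi\ge w$ on $\partial\Omega_r$. By \eqref{ell},
$$-D^2\Phi\succeq KI+\frac K{2r^2}\nabla\ell\otimes\nabla\ell\ge cKE_r\qquad\text{in }\Omega_r.$$
If $w-\Phi$ has a positive maximum, there is an upper Hessian $X$ with $Y-X\succeq(cK-Cm)E_r$. This contradicts \eqref{gap} when $K$ is a large multiple of $m+\Lambda\omega(r)$. The same argument applies to $-w$, and \eqref{lip0} follows.

Now let $x\in\Omega_{c_0r}(x_0)$ with $c_0$ small. There is $z\in\Gamma$ with $|x-z|\le C\rho(x)$. Then $\ell_z(x)\le C\rho(x)<r^2/4$ and $|z-x_0|\le r/2$, so $x\in\Omega_{r/2}(z)\subset\Omega_r(x_0)$. Applying \eqref{lip0} in $\Omega_{r/2}(z)$ gives \eqref{lip}.

\step{2} We estimate the differences of $w$ at the scale of $\Omega_r$, by a weighted version of the method of Ishii and Lions \cite{IL}. Take a point of $\Gamma\cap\overline{B_1}$ as the origin. Assume that $r\le1$, $\Lambda>0$, and
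$$w\in\cS(\Lambda),\qquad[w]_{C^\omega}\le\Lambda,\qquad|w|\le A\,(r^2+\ell)^{\alpha/2}\rho\quad\text{in }\Omega_{c_0}.$$
We prove that for $x,y\in\overline{\Omega_{c_0}}$,
\begin{equation}\label{diff}
|w(x)-w(y)|\le CA\,s\,\tau^{\frac{1+\alpha}2}+C_*\Lambda\,\omega(s)\,\tau,
\end{equation}
where
$$s=|x'-y'|+\frac{|x_n-y_n|}r,\qquad\tau=r^2+\frac{\ell(x)+\ell(y)}2.$$

Fix a vector $e$ with $|e'|+|e\cdot e_n|/r=\frac12$, and write $x=z+se$, $y=z-se$. Put $t=r^2+\ell(z)$. Then $|t-\tau|\le Cs^2$, so we can fix $\delta\in(0,\frac12)$ such that
$$\tfrac12\tau\le t\le\tfrac32\tau\le3\qquad\text{if }s\le\delta\sqrt\tau.$$
If $s\ge\delta\sqrt\tau$, then
\begin{equation}\label{far}
|w(x)|+|w(y)|\le CA\tau^{1+\frac\alpha2}\le CAs\,\tau^{\frac{1+\alpha}2}.
\end{equation}
It therefore suffices to work in the compact set
$$D=\{(z,s):\ x,y\in\overline{\Omega_{c_0}},\ 0\le s\le\delta\sqrt\tau\}.$$
There $s\le1$ and $|x|,|y|,r\le C\sqrt t$. By \eqref{ell},
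\begin{equation}\label{dire}
|\nabla\rho\cdot e|+|\nabla\ell\cdot e|\le C\sqrt t\qquad\text{on the segment }[x,y].
\end{equation}

Let $\sigma=1-\frac n2(\alpha-\gamma)$, which lies in $(0,1]$, and define
$$\eta(t)=t-\frac{t^{1+\sigma}}{12},\qquad\Theta(t,s)=C_1As\,t^{\frac{1+\alpha}2}+K\big(\omega(s)+s^\alpha\big)\eta(t).$$
For $0<t\le3$ and $s>0$ we have $t/2\le\eta\le t$ and
\begin{equation}\label{Th}
\Theta_t\ge\tfrac K2\big(\omega(s)+s^\alpha\big),\qquad-\Theta_{tt}\ge c_*Ks^\alpha t^{\sigma-1},\qquad-\Theta_{ss}\ge c_*Ks^{\alpha-2}t.
\end{equation}
We claim that $w(x)-w(y)\le\Theta(t,s)$ in $D$, if $C_1$ is large and $K=C_*\Lambda$ with $C_*$ large. This gives \eqref{diff}.

The claim is trivial when $s=0$, and it follows from \eqref{far} when $s=\delta\sqrt\tau$. If $\rho$ vanishes at one of $x,y$, then $\rho\le Cs\sqrt t$ at the other one by \eqref{dire}, so $|w(x)-w(y)|\le CAs\,t^{(1+\alpha)/2}$. If $\ell=c_0^2$ at one of $x,y$, then $t\ge c$ and $|w(x)-w(y)|\le\Lambda\omega(s)$. Hence, if the claim is false, $w(x)-w(y)-\Theta(t,s)$ has a positive maximum in the interior of $D$.

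At this point we apply Lemma \ref{sums} with $\Psi(z,s)=\Theta(r^2+\ell(z),s)$ and $\eps$ small. It gives Hessians $X,Y$ at points whose distance is at most $2s$. By \eqref{ell}, the matrix $B=-D^2\ell(z)-2I$ belongs to $\cM$. So $N:=Y-X-\Theta_tB$ satisfies
\begin{equation}\label{N1}
Y-X\succeq N,\qquad N\ge\Theta_tI-\Theta_{tt}\nabla\ell\otimes\nabla\ell.
\end{equation}
Moreover,
\begin{equation}\label{N2}
-\tfrac12\Theta_{ss}\le(Y-X)e\cdot e\le Ne\cdot e+C\Theta_t|e|^2\le C\,Ne\cdot e.
\end{equation}
By \eqref{Th} and \eqref{N1}, we have $\lambda_1(N)\ge\frac K2\omega(s)$ and
$$N\ge N_0:=c_*Ks^\alpha\big(I+t^{\sigma-1}\nabla\ell\otimes\nabla\ell\big).$$
From \eqref{ell} we get $t+|\nabla\ell(z)|^2\ge c$. Together with \eqref{dire}, this yields
$$\det N_0\ge c_*(Ks^\alpha)^nt^{\sigma-1},\qquad N_0e\cdot e\le C_*Ks^\alpha.$$
All the eigenvalues of $N_0^{-1/2}NN_0^{-1/2}$ are at least $1$, and the largest is at least $(Ne\cdot e)/(N_0e\cdot e)$. Using \eqref{Th}, \eqref{N2} and $t\ge cs^2$, we obtain
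$$\det N\ge\det N_0\,\frac{Ne\cdot e}{N_0e\cdot e}\ge c_*K^ns^{n\alpha-2}t^\sigma\ge c_*K^ns^{n\alpha-2+2\sigma}=c_*K^ns^{n\gamma}.$$
For $K/\Lambda$ large this contradicts $w\in\cS(\Lambda)$. Thus \eqref{diff} holds.

\step{3} We now argue by contradiction and construct a blow-up sequence. The scale is selected by a standard device, see for instance \cite{Se}.

If the theorem is false, there are admissible triples $(\alpha_k,\gamma_k,\omega_k)$ with $\rho\in C^{2,\omega_k}$, for each of which no constant $C$ works. If $\cM=\cP$ we take the same triple for all $k$. Otherwise we can take $\alpha_k\to0$. Let $\bar\alpha=\lim\alpha_k$.

By \eqref{lip} with $r=1$, any $v$ as in the theorem satisfies $|v|\le C\rho$ in $\Omega_{c_0}(x_0)$. By \eqref{add}, the functions $v-a\rho$ with $|a|\le C$ belong to $\cS(\Lambda_k)$ and have $C^{\omega_k}$ seminorm at most $\Lambda_k$, where $\Lambda_k\ge1$ does not depend on $v$. Let $C_{*,k}\ge1$ be the constant in \eqref{diff} for the $k$-th triple.

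We can choose $v_k$, $x_k\in\Gamma\cap\overline{B_1}$ and $\bar r_k>0$ such that
$$M_k:=\sup_{\bar r_k\le r\le c_0}\ \frac1{\omega_k(r)}\osc_{\Omega_r(x_k)}\frac{v_k}\rho\ \ge\ k\,C_{*,k}\Lambda_k.$$
The number $M_k$ is finite. Take $x_k$ as the origin, and pick $r_k\in[\bar r_k,c_0]$ with
\begin{equation}\label{nontriv}
\osc_{\Omega_{r_k}}\frac{v_k}\rho\ge\frac{m_k}2,\qquad m_k:=M_k\omega_k(r_k).
\end{equation}
Then $M_kr_k\le m_k\le C$, so $r_k\to0$. Let $a_k$ be a value of $v_k/\rho$ in $\Omega_{r_k}$, and let $w_k=v_k-a_k\rho$. The definition of $M_k$ gives
\begin{equation}\label{growth}
|w_k|\le m_k\,(1+\ell/r_k^2)^{\alpha_k/2}\rho\qquad\text{in }\Omega_{c_0}.
\end{equation}

Let $T_k=\diag(r_k,\dots,r_k,r_k^2/\kappa_k)$, where $\kappa_k=|\nabla\rho(x_k)|$, and set
$$\hat w_k=\frac{w_k\circ T_k}{m_kr_k^2},\qquad\hat\rho_k=\frac{\rho\circ T_k}{r_k^2},\qquad\hat\ell_k=\frac{\ell\circ T_k}{r_k^2}.$$
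Along a subsequence,
$$\hat\rho_k\to\hat\rho=x_n-q(x'),\qquad\hat\ell_k\to\hat\ell=\hat\rho+|x'|^2\qquad\text{in }C^2_{loc}(\R^n),$$
where $q$ is a quadratic form. If $\cM=\cP$, then $q\ge2|x'|^2$ by \eqref{rho}. We apply \eqref{diff} with $A=m_kr_k^{-\alpha_k}$ and find
$$|\hat w_k(x)-\hat w_k(y)|\le C|x-y|\,\hat\tau^{\frac{1+\alpha_k}2}+\frac Ck(1+|x-y|)\,\hat\tau,\qquad\hat\tau=1+\hat\ell_k(x)+\hat\ell_k(y).$$
Hence a subsequence of $\hat w_k$ converges locally uniformly in $P=\{\hat\rho>0\}$ to a function $\hat w$. By \eqref{growth} and the last inequality,
$$|\hat w|\le\hat\rho\,(1+\hat\ell)^{\bar\alpha/2},\qquad|\hat w(x)-\hat w(y)|\le C|x-y|\big(1+\hat\ell(x)+\hat\ell(y)\big)^{\frac{1+\bar\alpha}2}.$$
So $\hat w$ satisfies (ii) and (iii) of Theorem \ref{liou}.

\step{4} We verify (i) and conclude. Suppose that (i) fails for some $\theta\ge0$. By uniform convergence, there is $\eps>0$ such that for large $k$ the function $\hat w_k$ has an upper Hessian $\hat X_k$ and a lower Hessian $\hat Y_k$, at points of a fixed bounded set, with
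$$\hat Y_k-\hat X_k+\theta D^2\hat\ell_k(0)\ge\eps I.$$
The corresponding Hessians of $w_k$ are taken at points of $B_{Rr_k}$, with $R$ independent of $k$. They satisfy
$$Y_k-X_k+\theta m_kD^2\ell(0)\ge\eps m_kr_k^2\,T_k^{-2}\ge c\,\eps m_kE_{r_k}.$$
Since $-D^2\ell(0)\in\cM$, we get $Y_k-X_k\succeq c\eps m_kE_{r_k}$. Then \eqref{gap} gives $c\eps M_k\le R\Lambda_k$, which is false for large $k$.

By Theorem \ref{liou}, $\hat w=a\hat\rho$, and clearly $|a|\le1$. The sets $T_k^{-1}\Omega_{r_k/c_0}$ are uniformly bounded, and $|\hat w_k|\le C\hat\rho_k$ in them. Therefore the supremum of $|\hat w_k-a\hat\rho_k|$ over these sets tends to $0$. We apply \eqref{lip} to $w_k-am_k\rho\in\cS(\Lambda_k)$ with $r=r_k/c_0$, and obtain
$$\osc_{\Omega_{r_k}}\frac{v_k}\rho\le o(m_k)+C\Lambda_k\omega_k(r_k)=o(m_k).$$
This contradicts \eqref{nontriv}, and the theorem is proved.\qed

\section{Proof of Theorem \ref{main}}\label{s5}

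We may assume $K_0=1$. Near a boundary point, write $\Omega=\{\rho_0>0\}$ with $\rho_0=x_n-\psi(x')$ and $\psi(0)=0$, $\nabla\psi(0)=0$. By strict $\cM$-convexity, $-D^2(\rho_0-K\rho_0^2)(0)$ is in the interior of $\cM$ for large $K$. After a dilation and multiplication by a constant, $\rho_0-K\rho_0^2$ becomes a function $\rho$ which satisfies \eqref{rho} and is as regular as $\partial\Omega$.

We cover $\partial\Omega$ by the balls $B_{1/2}$ of finitely many such charts, and let $\alpha_0$ be the smallest of the exponents given by Theorem \ref{loc}. In each chart we extend $\varphi$ as a function of $x'$. Then $v=u-\varphi\in\cS(C)$ by \eqref{add}.

\step{1} We prove that
\begin{equation}\label{hol}
[u]_{C^\omega(\overline\Omega)}\le C.
\end{equation}
This step is valid for every admissible triple. By \eqref{lip}, $|v|\le C\rho$ near $\Gamma\cap\overline{B_1}$ in each chart. Hence
\begin{equation}\label{blip}
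|u(x)-u(x_0)|\le C|x-x_0|\qquad\forall\,x_0\in\partial\Omega,\ x\in\overline\Omega.
\end{equation}
Let $\Omega\subset B_{R-1}$ and let $e$ be a unit vector. Suppose that
$$u(z+se)-u(z-se)-K\big(\omega(s)+s^\alpha\big)(R^2-|z|^2)$$
has a positive maximum over $\{s\ge0,\ z\pm se\in\overline\Omega\}$. Then $s>0$ at the maximum, and for large $K$ both points $z\pm se$ lie in $\Omega$, by \eqref{blip}. Lemma \ref{sums} gives Hessians at points whose distance is at most $3s$, such that $N=Y-X$ satisfies
$$N\ge K\big(\omega(s)+s^\alpha\big)I,\qquad Ne\cdot e\ge cKs^{\alpha-2}.$$
Thus $\det N\ge cK^ns^{n\alpha-2}\ge cK^ns^{n\gamma}$. This contradicts $u\in\cS(1)$ for large $K$, and \eqref{hol} follows.

\step{2} By \eqref{hol}, Theorem \ref{loc} applies to $v/C$ in each chart. So $v/\rho$ has a limit $g(x_0)$ at each $x_0\in\Gamma\cap\overline{B_1}$, with $|g|\le C$, and
$$|v(x)-g(x_0)\rho(x)|\le C\rho(x)\,\omega\big(\ell_{x_0}(x)^{1/2}\big)\qquad\text{in }\Omega_{c_0}(x_0).$$
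Since $\rho(x)\le\ell_{x_0}(x)\le C|x-x_0|$, this is the first estimate of the theorem, with $\nabla u=\nabla\varphi+g\nabla\rho$. Dividing by $\rho$ and letting $x\to x_1\in\Gamma\cap\overline{B_1}$, we get $|g(x_1)-g(x_0)|\le C\omega(|x_1-x_0|)$, which gives the second one. For points far from $x_0$, both estimates follow from the boundedness of $u$ and $g$.\qed

\begin{proof}[End of the proof of Theorem \ref{t3}]
Let $F$ be the complex Monge-Amp\`ere operator in $\mathbb C^m=\R^n$, and let $\cM$ be the cone of Hessians of plurisubharmonic quadratic polynomials. Step 1 gives \eqref{hol} without the restriction $\alpha<\alpha_0$.

Near a boundary point, $-\rho$ is strictly plurisubharmonic. Take its Levi polynomial as one of the holomorphic coordinates. In the new coordinates $-D^2\rho$ is positive definite at the point, so after rescaling \eqref{rho} holds with the cone $\cP$. The equation keeps its form, with $f$ multiplied by a smooth positive function. By \eqref{member} and \eqref{add}, $u-\varphi$ belongs to $\cS(C)$ in the new coordinates. We apply Theorem \ref{loc} with $\cM=\cP$, for which $\alpha_0=1$, and conclude as in Step 2.
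\end{proof}

The following examples show that the hypotheses and the exponents are sharp.

\medskip\noindent\textbf{Example 1.} Let $\Omega=B_1(e_n)$, so that $x_n=|x|^2/2$ on $\partial\Omega$. Every function of $x_n$ solves $u_{11}=0$. The solution $u=x_n^{1+\alpha/2}$ has $C^{2,\alpha}$ boundary data. It is no better than $C^{1,\alpha/2}(0)$, and $\nabla u|_{\partial\Omega}$ is no better than $C^\alpha$. It also solves the homogeneous real and complex Monge-Amp\`ere equations (the latter for $m\ge2$), so Theorem \ref{t4} is sharp too. The solution $u=x_n\sin\log x_n$ has $C^{1,1}$ boundary data and is not differentiable at $0$.

\medskip\noindent\textbf{Example 2.} Let $n=3$, $\Omega=B_1(e_3)$ and $\varphi=\mathrm{Re}\,(x_1+ix_2)^3$. The solution of $\lambda_1(D^2_{x'}u)=0$ is the convex envelope of the boundary values on each horizontal disc, see \cite{OS}. On the circle $|x'|=R$, the minimum $-R^3$ of $\varphi$ is attained at the vertices of an equilateral triangle. So $u(0,x_3)=-(2x_3-x_3^2)^{3/2}$, and $u\notin C^{1,\beta}(0)$ for $\beta>\frac12$.

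\medskip\noindent\textbf{Example 3.} In $B_1$, let $u$ be radial with $u(1)=0$ and $u'(r)^n=(r^n-(1-\delta)^n)^+$. Then $0\le\det D^2u\le1$. At $x=(1-2\delta)e_n$ we have
$$u(x)-L_{e_n}(x)\ge\delta\,u'(1)\ge\delta^{1+1/n}.$$
Letting $\delta\to0$, we see that the estimate of Theorem \ref{t2} fails for $\alpha>\frac2n$.

\medskip\noindent\textbf{Example 4.} In the strictly convex domain $\{x_1^4+(x_2-1)^2<1\}$, the function $u=(2x_2-x_2^2)^{1/2}$ solves $u_{11}=0$ with $\varphi=x_1^2$, and it is not Lipschitz. Thus uniform convexity is needed in Theorem \ref{t1}.

\medskip\noindent\textbf{Example 5.} Let $\rho=1-|x|^2$ and $w=\rho\sin\log\rho$ in $B_1$. Then $w$ is not differentiable at any boundary point, and $D^2w(x)$ equals $\mu I$ on $x^\perp$, with $|\mu|\le4$. For $n\ge3$ the function $\lambda_2(D^2w)=\mu$ is bounded, so \eqref{E2} cannot be replaced by \eqref{E1} in Theorem \ref{t2}. For $n\ge4$, the function
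$$u=x_1^2+x_2^2-x_3^2-x_4^2+\tfrac14w$$
has polynomial boundary data, and its Hessian is indefinite everywhere. It therefore solves a linear equation $a_{ij}(x)u_{ij}=0$ with $(a_{ij})>0$ and $\tr(a_{ij})=1$.

\section{Proof of Theorem \ref{glob}}\label{s6}

We use the classical method of second differences, as in \cite{BT}.

\step{1} Let $\delta_hu(x)=u(x+h)+u(x-h)-2u(x)$ and $U_h=\{x:x,\,x\pm h\in\Omega\}$. We prove that
\begin{equation}\label{second}
\delta_hu\le C|h|^{1+\beta}\qquad\text{in }U_h.
\end{equation}
On $\partial U_h$ one of the three points is some $x_0\in\partial\Omega$, and the bound follows by subtracting $L_{x_0}$.

Suppose that $\delta_hu+K|x|^2$, with $K>0$, has a local maximum at $\bar x\in U_h$. We apply \cite[Theorem 3.2]{CIL} to
$$u(x_+)+u(x_-)-2u(y)+K|y|^2-|y-\bar x|^4-j|x_+-y-h|^2-j|x_--y+h|^2$$
and evaluate the resulting matrix inequality on the vectors $(\xi,\xi,\xi)$. For large $j$ this gives upper Hessians $X_\pm$ and a lower Hessian $Y$, at points arbitrarily close to $\bar x\pm h$ and $\bar x$, with $X_++X_--2Y\le-KI$. By \eqref{E1} and concavity,
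$$F(Y)\ge\tfrac12F(X_+)+\tfrac12F(X_-)+\tfrac K2.$$
Hence $K\le-\delta_hf(\bar x)\le C|h|^{1+\beta}$. If $K$ is a larger multiple of $|h|^{1+\beta}$, the maximum of $\delta_hu+K|x|^2$ is therefore attained on $\partial U_h$. This gives \eqref{second}.

\step{2} After a linear change of variables we may assume $A_0=I$. By \eqref{conc}, $u+C|x|^2$ is subharmonic. Let $\mu\ge0$ be its Laplacian. Averaging \eqref{second} over $|h|=2r$ and using Jensen's formula, we get
$$\mu(B_r(y))\le Cr^{n-1+\beta}\qquad\text{if }\overline{B_{2r}(y)}\subset\Omega.$$
We recall that the Newtonian potential of a compactly supported measure with this growth is of class $C^{1,\beta}$.

Let $x\in\Omega$, let $d=d(x)$ be its distance to $\partial\Omega$, and let $x_0$ be a nearest boundary point. The function $d^{-1-\beta}(u-L_{x_0})(x+d\,\cdot)$ is bounded by $C$ in $B_1$. In $B_{1/2}$ it is the sum of such a potential, a quadratic polynomial and a harmonic function, all with controlled bounds. Scaling back,
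$$[\nabla u]_{C^\beta(B_{d/4}(x))}\le C,\qquad|\nabla u(x)-\nabla u(x_0)|\le Cd^\beta.$$

Now let $x,y\in\overline\Omega$ with $d(x)\ge d(y)$. If $|x-y|<d(x)/4$, the first bound applies. Otherwise the nearest boundary points satisfy $|x_0-y_0|\le9|x-y|$, and
$$|\nabla u(x)-\nabla u(y)|\le Cd(x)^\beta+K_0|x_0-y_0|^\beta+Cd(y)^\beta\le C|x-y|^\beta.$$
This proves the theorem.\qed

\begin{thebibliography}{CTW}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem[CTW]{CTW} L. Caffarelli, L. Tang, X.-J. Wang, \emph{Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equation and convex envelope}, Arch. Ration. Mech. Anal. 244 (2022), 127--155.

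\bibitem[CP]{CP} M. Cirant, K. R. Payne, \emph{On viscosity solutions to the Dirichlet problem for elliptic branches of inhomogeneous fully nonlinear equations}, Publ. Mat. 61 (2017), 529--575.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Viscosity solutions to degenerate complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. 64 (2011), 1059--1094.

\bibitem[G]{G} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, Birkh\"auser, 2001.

\bibitem[HLZ]{HLZ} Q. Han, J. Liu, Y. Zhou, \emph{Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equations on planar convex domains}, arXiv:2501.17337.

\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. 62 (2009), 396--443.

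\bibitem[HZ]{HZ} L. Huang, X. Zhang, \emph{The Dirichlet problem for complex Monge-Amp\`ere equations with H\"older continuous right-hand sides}, arXiv:2611.11173.

\bibitem[IL]{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[ITW]{ITW} N. Ivochkina, N. Trudinger, X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem[K1]{K1} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem[K2]{K2} N. V. Krylov, \emph{Smoothness of the value function for a controlled diffusion process in a domain}, Math. USSR-Izv. 34 (1990), 65--95.

\bibitem[Ly]{Ly} Y. Lyu, \emph{Global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the $k$-Hessian equation}, arXiv:2611.24819.

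\bibitem[MS]{MS} C. Mooney, O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024), 2929--2945.

\bibitem[OS]{OS} A. Oberman, L. Silvestre, \emph{The Dirichlet problem for the convex envelope}, Trans. Amer. Math. Soc. 363 (2011), 5871--5886.

\bibitem[PR]{PR} V. Pidaparthy, Y. A. Rubinstein, \emph{Regularity via subequations}, arXiv:2611.14253.

\bibitem[SZ]{SZ} O. Savin, Q. Zhang, \emph{Boundary H\"older gradient estimates for the Monge-Amp\`ere equation}, arXiv:1810.10688.

\bibitem[Se]{Se} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

\bibitem[SS]{SS} L. Silvestre, B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\end{thebibliography}

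\end{document}
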